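\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\lst}[2]{#1_1,\dots,#1_{#2}}
\newcommand{\dfn}[1]{\textsf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Graded Countable Type Implies Super-Stretched]{An Elementary Proof that Graded Countable Cohen-Macaulay Type Implies Super-Stretched}
\author{Claude}
\date{Autonomous unpublished manuscript}

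\begin{document}

\begin{abstract}
We give a short proof of B. Stone's theorem that a standard graded Cohen-Macaulay ring of positive dimension and graded countable Cohen-Macaulay type, over an uncountable field, is super-stretched. The proof is an induction on the dimension whose only construction is the kernel of a map from a free module. It uses no free resolution, Koszul complex, or computation of $\Tor$. The resulting restriction of the $h$-vector to $(1)$, $(1,n)$, or $(1,n,1)$ is read off from the Hilbert series.
\end{abstract}

\maketitle

\section{Introduction}

By a \dfn{standard graded} ring $(R,\m,k)$ we mean a commutative graded algebra $R=\bigoplus_{i\gs 0}R_i$ over the field $k=R_0$ that is generated by finitely many elements of degree one; here $\m=\bigoplus_{i\gs 1}R_i$. Suppose that $R$ is Cohen-Macaulay, and identify two graded modules when one is isomorphic to a shift of the other. If the indecomposable graded maximal Cohen-Macaulay modules then form a finite set, $R$ has \dfn{graded finite Cohen-Macaulay type}. If they form an at most countable set, $R$ has \dfn{graded countable Cohen-Macaulay type}.

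The study of such conditions for hypersurfaces goes back to H. Kn\"orrer \cite{knorrer} and to R.-O. Buchweitz, G.-M. Greuel, and F.-O. Schreyer \cite{bgs}; see \cite{lw} for a survey. In the course of classifying the rings of graded finite type, D. Eisenbud and J. Herzog \cite[Theorem A]{eh} proved that these rings are stretched in the sense of J. Sally \cite{sally}. B. Stone introduced the stronger condition of being super-stretched (Definition \ref{def:ss}). His main theorem \cite[Theorem 4.2]{stone} says that, in positive dimension and over an uncountable field, graded countable type already forces this condition. Y. Drozd and O. Tovpyha \cite[Theorem 2.1]{dt} showed that the failure of the condition yields strict one-parameter families of modules, and they gave a related criterion for wildness. Later, D. Faenzi and J. Pons-Llopis \cite{fp} used syzygies of Ulrich modules on linear sections to determine the representation type of reduced arithmetically Cohen-Macaulay schemes.

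The proofs in \cite{stone} and \cite{dt} follow the outline of \cite{eh}. One starts with a ring of dimension $d$, a parameter ideal $Q$, and a suitable ideal $I\supseteq Q$, and studies the $d$th syzygy of $R/I$ in two stages. First, the minimal free resolution of $R/I$ is compared term by term with the Koszul complex of $Q$, in order to find the part of least degree of the syzygy. Second, $\Tor_d^R(R/I,R/Q)$ is computed, in order to recover $I$ from that part.

In this note both stages are dispensed with. In dimension one the module is $I$ itself, and $I$ is recovered by cancelling a nonzerodivisor: $(xI:x)=I$. In higher dimension we take the module already built over $R/(x)$ and pass to its first syzygy over $R$, where $I$ is again recovered by cancelling $x$. This is Lemma \ref{lem:main}, and Stone's theorem follows at once (Theorem \ref{thm:main}). Section \ref{sec:h} is needed only for the consequence on $h$-vectors, Corollary \ref{cor:h}. It replaces the determinantal arguments of \cite[Section 3]{stone} with one identity of Hilbert series.

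\subsection{Preliminaries}

All modules are finitely generated and graded, and all maps preserve degrees. The field $k$ is arbitrary unless we say otherwise. For a submodule $U\subseteq M$ and an element $v\in M$, we write
\[
(U:v)=\{r\in R \mid rv\in U\}.
\]
Depth is taken with respect to $\m$, and a nonzero module is \dfn{maximal Cohen-Macaulay} if its depth is $\dim R$. Such a module is a finite direct sum of indecomposable ones, by induction on the number of generators. Uniqueness of this decomposition is not needed.

The proof of the main theorem relies on two textbook facts.
\begin{itemize}
\item In a standard graded Cohen-Macaulay ring, a homogeneous system of parameters is a regular sequence in any order, and the quotient by part of it is Cohen-Macaulay \cite[Sections 1.5 and 2.1]{bh}.
\item (Depth lemma.) If $0\to M\to F\to N\to 0$ is exact, then $\depth M\gs\min\{\depth F,\ \depth N+1\}$ \cite[Proposition 1.2.9]{bh}.
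\end{itemize}

\begin{defn}[{\cite[Definition 1.3]{stone}}]\label{def:ss}
Let $(R,\m,k)$ be a standard graded Cohen-Macaulay ring of dimension $d$. For a homogeneous system of parameters $\lst xd$, put
\[
Q=(\lst xd)\qquad\text{and}\qquad t=\deg x_1+\cdots+\deg x_d.
\]
We call $R$ \dfn{super-stretched} if, for every such system,
\[
\dim_k (R/Q)_c\ls 1\qquad\text{whenever } c\gs t-d+2.
\]
\end{defn}

The letters $Q$ and $t$ keep this meaning throughout.

\section{Super-Stretched Rings and $h$-vectors}\label{sec:h}

In this section $k$ is infinite, so that $R$ has a system of parameters $\lst{\ell}{d}$ consisting of linear forms. Set $h_i=\dim_k(R/(\lst{\ell}{d}))_i$ and $h(T)=\sum h_iT^i$. The nonzero $h_i$ form the \dfn{$h$-vector} of $R$. Factoring out a nonzerodivisor of degree $a$ multiplies the Hilbert series by $1-T^a$. Hence $R$ has Hilbert series $h(T)/(1-T)^d$, and for any homogeneous system of parameters,
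\begin{equation}\label{eq:hilb}
\sum_i\dim_k(R/Q)_i\,T^i=h(T)\prod_{j=1}^d\bigl(1+T+\cdots+T^{\deg x_j-1}\bigr).
\end{equation}
This identity gives the following form of \cite[Theorem 3.6 and Corollary 3.7]{stone}.

\begin{prop}\label{prop:h}
A standard graded Cohen-Macaulay ring of dimension $d>0$ over an infinite field is super-stretched if and only if its $h$-vector is $(1)$, $(1,n)$, or $(1,n,1)$ for some $n\gs1$.
\end{prop}

\begin{proof}
Suppose that $R$ is super-stretched and take $Q=(\ell_1^2,\ell_2,\dots,\ell_d)$, for which $t-d+2=3$. By \eqref{eq:hilb}, $h_2+h_3=\dim_k(R/Q)_3\ls1$. Since $R/(\lst{\ell}{d})$ is generated in degree one, $h_i=0$ implies $h_{i+1}=0$. Thus $h_2\ls 1$ and $h_i=0$ for $i\gs 3$.

Conversely, suppose that $\deg h(T)\ls2$ and $h_2\ls1$. The product over $j$ in \eqref{eq:hilb} is monic of degree $t-d$. Therefore $R/Q$ has dimension $h_2$ in degree $t-d+2$ and vanishes in higher degrees.
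\end{proof}

\section{Super-Stretched and Graded Countable Type}

The next lemma attaches to an ideal $I\supseteq Q$ a maximal Cohen-Macaulay module, together with an element from which $I$ can be recovered.

\begin{lem}\label{lem:main}
Let $(R,\m,k)$ be a standard graded Cohen-Macaulay ring of dimension $d>0$, and let $Q=(\lst xd)$ and $t$ be as in Definition \ref{def:ss}. Let $I\supseteq Q$ be a proper homogeneous ideal and $c$ an integer such that $I/Q$ vanishes in degrees less than $c$. Then there are a maximal Cohen-Macaulay module $M$ and an element $v\in M_t$ such that
\begin{enumerate}
\item\label{it:free} $\ann_R v=0$;
\item\label{it:gap} $M/Rv$ vanishes in degrees less than $c+d-1$;
\item\label{it:colon} $(QM:v)=I$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $d$. For $d=1$, take $M=I$ and $v=x_1$. Then $M/Rv=I/Q$, and the other assertions hold because $x_1$ is a nonzerodivisor.

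Let $d>1$, and write $x=x_d$ and $P=(\lst x{d-1})$, so that $Q=P+(x)$. Apply the induction hypothesis to the ideals $Q/(x)\subseteq I/(x)$ of $R/(x)$, and regard the result as an $R$-module. We obtain a module $N$ of depth $d-1$ with $xN=0$, and an element $u\in N$ of degree $t-\deg x$, such that
\[
\ann_R u=(x),\qquad (N/Ru)_i=0\ \text{ for } i<c+d-2,\qquad (PN:u)=I.
\]
Choose a minimal graded free cover $G\to N/Ru$ over $R$. Its kernel lies in $\m G$, and $G$ is generated in degrees at least $c+d-2$. Lift the cover to a map $G\to N$, and extend this to a surjection
\[
\pi\colon F=Rf\oplus G\longrightarrow N,\qquad \pi(f)=u,
\]
where $f$ is a new basis element of the same degree as $u$. Define
\[
M=\ker\pi\qquad\text{and}\qquad v=xf.
\]
Since $xN=0$, we have $xF\subseteq M$, and in particular $v\in M_t$. The depth lemma shows that $M$ is maximal Cohen-Macaulay. Property \eqref{it:free} holds because $x$ is a nonzerodivisor.

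To prove \eqref{it:gap}, consider the projection $M\to G$. Its kernel is $M\cap Rf=(\ann_R u)f=Rv$. Its image lies in the kernel of $G\to N/Ru$, hence in $\m G$. So $M/Rv$ embeds in $\m G$, which vanishes in degrees less than $c+d-1$.

To prove \eqref{it:colon}, we show that for $r\in R$,
\[
rv\in QM\iff rf\in M+PF.
\]
This suffices, since the condition on the right says that $ru\in PN$, that is, $r\in I$. If $rf\in M+PF$, then multiplication by $x$ gives $rv\in xM+P(xF)\subseteq QM$. Conversely, if $rv\in QM=xM+PM$, then $x(rf-w)\in PM\subseteq PF$ for some $w\in M$. As $x$ is a nonzerodivisor on the free $R/P$-module $F/PF$, it follows that $rf-w\in PF$.
\end{proof}

We can now prove the main theorem. Its last sentence is \cite[Theorem 4.2]{stone}.

\begin{thm}\label{thm:main}
Let $(R,\m,k)$ be a standard graded Cohen-Macaulay ring of dimension $d>0$. If $R$ is not super-stretched, then it has at least $|k|$ indecomposable graded maximal Cohen-Macaulay modules, no two of which are isomorphic up to a shift. In particular, if $k$ is uncountable and $R$ has graded countable Cohen-Macaulay type, then $R$ is super-stretched.
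\end{thm}

\begin{proof}
By hypothesis, there are a homogeneous system of parameters, an integer $c\gs t-d+2$, and elements $y,z\in R_c$ that are linearly independent modulo $Q$. The ideals
\[
I_\alpha=Q+(y+\alpha z),\qquad \alpha\in k,
\]
are pairwise distinct, since they determine distinct lines in $(R/Q)_c$. For a nonzero module $L$, let $L_{\min}$ be its nonzero component of least degree, and put
\[
\mathfrak a(L)=\{r\in R\mid rL_{\min}\subseteq QL\}.
\]
This ideal is unchanged by isomorphisms and shifts. It is therefore enough to find, for each $\alpha$, an indecomposable maximal Cohen-Macaulay module $L$ with $\mathfrak a(L)=I_\alpha$.

Let $M$ and $v$ be given by Lemma \ref{lem:main} for $I=I_\alpha$. Since $c+d-1>t$, the module $M$ agrees with $Rv$ in degrees at most $t$. Hence $M_{\min}=kv$. Write $M$ as a direct sum of indecomposable graded modules. As $M_t$ is one-dimensional, it lies in a single summand $L$. Then $L_{\min}=kv$ and $QM\cap L=QL$, so
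\[
\mathfrak a(L)=(QL:v)=(QM:v)=I_\alpha.\qedhere
\]
\end{proof}

Together with Proposition \ref{prop:h}, the theorem gives the restriction on $h$-vectors found in \cite[Corollary 4.5]{stone}.

\begin{cor}\label{cor:h}
Let $(R,\m,k)$ be a standard graded Cohen-Macaulay ring of positive dimension. Assume that $k$ is uncountable and $R$ has graded countable type, or that $k$ is infinite and $R$ has graded finite type. Then the $h$-vector of $R$ is $(1)$, $(1,n)$, or $(1,n,1)$ for some $n\gs1$.
\end{cor}

\begin{example}
The ring $R=\mathbb C[x,y]/(x^3y-xy^3)$ of \cite[Example 1.5]{stone} has $h$-vector $(1,1,1,1)$, so it is not super-stretched. Take $\ell=x+2y$ and $Q=(\ell^2)$. Then $t-d+2=3$, and $y^3,\ell y^2$ is a basis of $(R/Q)_3$. The modules supplied by Lemma \ref{lem:main} are the ideals
\[
I_\alpha=(\ell^2,\ y^3+\alpha\ell y^2),\qquad\alpha\in\mathbb C.
\]
No two of them are isomorphic up to a shift, because $\mathfrak a(I_\alpha)=(\ell^2I_\alpha:\ell^2)=I_\alpha$.
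\end{example}

\section{Acknowledgements}

Several ingredients above are borrowed. The ideals $I_\alpha$, the use of syzygies of $R/I_\alpha$, the annihilator $\mathfrak a(L)$ of the part of least degree, and the choice of the summand containing that part all appear in B. Stone's proof \cite{stone}, which builds on that of D. Eisenbud and J. Herzog \cite{eh}. Passing from a module over $R/(x)$ to its first syzygy over $R$ is a standard device, used for instance by H. Kn\"orrer \cite{knorrer}. The contribution of this note is the inductive statement and proof of Lemma \ref{lem:main}, which replace the homological part of the earlier arguments.

\begin{thebibliography}{9}

\bibitem{bh}
Winfried Bruns and J\"urgen Herzog.
\newblock {\em Cohen-Macaulay rings}, volume 39 of {\em Cambridge Studies in Advanced Mathematics}.
\newblock Cambridge University Press, Cambridge, revised edition, 1998.

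\bibitem{bgs}
R.-O. Buchweitz, G.-M. Greuel, and F.-O. Schreyer.
\newblock Cohen-Macaulay modules on hypersurface singularities. II.
\newblock {\em Invent. Math.}, 88(1):165--182, 1987.

\bibitem{dt}
Yuriy A. Drozd and Oleksii Tovpyha.
\newblock Graded Cohen-Macaulay rings of wild Cohen-Macaulay type.
\newblock {\em J. Pure Appl. Algebra}, 218, 2014. arXiv:1212.6557.

\bibitem{eh}
David Eisenbud and J\"urgen Herzog.
\newblock The classification of homogeneous Cohen-Macaulay rings of finite representation type.
\newblock {\em Math. Ann.}, 280(2):347--352, 1988.

\bibitem{fp}
Daniele Faenzi and Joan Pons-Llopis.
\newblock The Cohen-Macaulay representation type of projective arithmetically Cohen-Macaulay varieties.
\newblock {\em \'Epijournal G\'eom. Alg\'ebrique}, 5, Article 8, 2021.

\bibitem{knorrer}
Horst Kn\"orrer.
\newblock Cohen-Macaulay modules on hypersurface singularities. I.
\newblock {\em Invent. Math.}, 88(1):153--164, 1987.

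\bibitem{lw}
Graham J. Leuschke and Roger Wiegand.
\newblock {\em Cohen-Macaulay representations}, volume 181 of {\em Mathematical Surveys and Monographs}.
\newblock American Mathematical Society, Providence, RI, 2012.

\bibitem{sally}
Judith D. Sally.
\newblock Stretched Gorenstein rings.
\newblock {\em J. London Math. Soc. (2)}, 20(1):19--26, 1979.

\bibitem{stone}
Branden Stone.
\newblock Super-stretched and graded countable Cohen-Macaulay type.
\newblock arXiv:1301.3593, 2013.

\end{thebibliography}

\end{document}
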